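\documentclass[a4paper,10pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hh}{H^2\cap H^1_0}

\begin{document}

\begin{frontmatter}
\title{\textbf{A short construction of the strong attractor for the weakly damped quintic wave equation in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Yan, Tang and Zhong: the weakly damped quintic wave equation in a smooth bounded domain of $\mathbb{R}^3$ has a global attractor of finite fractal dimension in $[H^2(\Omega)\cap H^1_0(\Omega)]\times H^1_0(\Omega)$. The proof starts from global solvability and the linear Strichartz estimate, and makes no use of the attractor in the energy space. One comparison estimate for two solutions gives continuity and quasi-stability. Together with the finiteness of the dissipation integral, it also gives a bounded absorbing set.
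\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain, $\gamma>0$ and $g\in L^2(\Omega)$. This paper deals with the problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+\gamma u_t-\Delta u+f(u)=g\quad\text{in }\Omega\times\mathbb{R}^+,\\
u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=\xi_0.
\end{cases}
\end{equation}
Throughout, $f\in C^2(\mathbb{R})$, $f(0)=0$, $F(s)=\int_0^sf(\tau)d\tau$, and there are constants $C,\sigma>0$ and $\kappa\geq0$ such that, for all $s\in\mathbb{R}$,
\begin{align}
\label{growth}&|f''(s)|\leq C(1+|s|^3),\\
\label{mono}&f'(s)\geq-\kappa,\\
\label{sign}&F(s)\geq-C+\sigma|s|^6,\qquad f(s)s-4F(s)\geq-C.
\end{align}

When $f$ grows at most cubically, the attractor theory of \eqref{eq} is classical. We refer to \cite{BV,Temam} for the energy space $\e=H^1_0\times L^2$, and to \cite{Meng} for the strong space $\e_1=[\hh]\times H^1_0$. Quintic growth became accessible through the Strichartz estimates in domains and the global existence theorem of Burq, Lebeau and Planchon, see \cite{BSS,BLP}. On this basis, Kalantarov, Savostianov and Zelik \cite{KSZ} constructed a global attractor $\A_0$ in $\e$ and showed that it is bounded in $\e_1$. Their proof passes through weak trajectory attractors, the backward regularity theorem of \cite{Zelik} and the energy method. Related results for periodic boundary conditions and for nonlocal damping can be found in \cite{SZ} and \cite{ZLZM}.

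For strong solutions, Yan, Tang and Zhong \cite{YTZ} proved that \eqref{eq} has a finite-dimensional global attractor in $\e_1$. The hard part is dissipativity in $\e_1$, since the global existence theorem does not bound the Strichartz norm in terms of the energy. They start from $\A_0$, derive uniform Strichartz bounds near it, and prove that a set of trajectories is compact in $L^4(0,1;L^{12})$. They then split each trajectory into a small part and a smooth part and estimate the time-differentiated equation. Quasi-stability is obtained by a separate multiplier argument.

Our purpose is to prove this result (Theorem \ref{main}) without any of these steps, and in particular without the existence of $\A_0$. We rely on the estimate
\begin{equation}\label{intro}
\|S(t)\xi-S(t)\eta\|_{\e_1}\leq 2Me^{-\beta t}\|\xi-\eta\|_{\e_1}+L\|\xi-\eta\|_{\e},\qquad 0\leq t\leq T,
\end{equation}
for the solution operators $S(t)$, valid when $\|\xi-\eta\|_\e\leq\delta$. Here $M,\beta$ come from the linear equation, and $\delta,L$ depend only on $T$ and on a bound for the solution issued from $\eta$. \emph{No bound on $\|\xi\|_{\e_1}$ is required.} Taking for $\eta$ an equilibrium, we see that a large $\e_1$-norm is halved after each passage near the equilibria in the energy norm. Since $\int_0^\infty\|u_t\|_{L^2}^2dt$ is finite, such a passage occurs in all but a bounded number of time steps, and dissipativity follows. Moreover, \eqref{intro} is itself a quasi-stability inequality. The two further assumptions made in \cite{YTZ}, on $\liminf_{|s|\to\infty} f(s)/s$ and on a quartic lower bound for $f'$, will not be invoked.

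The ideas that we combine are known ones. The proof of \eqref{intro} is a continuity argument of the kind used in the perturbation theory of critical dispersive equations \cite{Tao}, with the $L^4(L^{12})$ Gronwall estimate of \cite{KSZ}. The principle that orbits of a gradient system spend a bounded time away from the equilibria is familiar from Babin and Vishik \cite{BV}. Zelik \cite{Zelik} used the dissipation integral to gain regularity for fast growing non-linearities. Burq, Raugel and Schlag \cite{BRS} showed, for damped Klein--Gordon equations, that an orbit comes close to an equilibrium before knowing that it is bounded. The quasi-stability method is due to Chueshov and Lasiecka \cite{Chueshov,CL}.

Section 2 collects the preliminary tools. Section 3 constructs the semigroup on $\e_1$ and proves \eqref{intro}. Dissipativity and quasi-stability are the subjects of Sections 4 and 5, and the main theorem is stated and proved in Section 6.

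\section{Preliminaries}

All function spaces are taken over $\Omega$, and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and the inner product of $L^2$. We write $\xi_u=(u,u_t)$ and
\[\|\xi_u\|_\e^2=\|\nabla u\|^2+\|u_t\|^2,\qquad \|\xi_u\|_{\e_1}^2=\|\Delta u\|^2+\|\nabla u_t\|^2.\]
The ball $B_r=\{\xi\in\e_1:\|\xi\|_{\e_1}\leq r\}$ is weakly compact in $\e_1$, hence compact in $\e$ by Rellich's theorem. We use freely the embeddings $H^1\hookrightarrow L^6$ and $H^2\hookrightarrow L^\infty$.

\subsection{Energy and Strichartz estimates}

Consider the linear problem
\begin{equation}\label{lin}
w_{tt}+\gamma w_t-\Delta w=G(t),\qquad w|_{\partial\Omega}=0,
\end{equation}
and let $U(t)$ be its solution semigroup for $G=0$. It is classical that $\|U(t)\|_{\mathcal{L}(\e)}\leq Me^{-\beta t}$ for some $M\geq1$ and $\beta>0$, which we fix from now on. The same bound holds in $\e_1$, because $(-\Delta)^{1/2}$, acting on both components, is an isometry of $\e_1$ onto $\e$ commuting with $U(t)$. Thus, for $G\in L^1(0,t;L^2)$ and $G\in L^1(0,t;H^1_0)$ respectively, Duhamel's formula gives
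\begin{align}
\label{D0}\|\xi_w(t)\|_{\e}&\leq Me^{-\beta t}\|\xi_w(0)\|_{\e}+M\int_0^te^{-\beta(t-s)}\|G(s)\|ds,\\
\label{D1}\|\xi_w(t)\|_{\e_1}&\leq Me^{-\beta t}\|\xi_w(0)\|_{\e_1}+M\int_0^te^{-\beta(t-s)}\|\nabla G(s)\|ds.
\end{align}

\begin{lemma}[{\cite{BSS}, \cite[Proposition 2.2]{KSZ}}]\label{strichartz}
If $0\leq t\leq T$, $G\in L^1(0,t;L^2)$ and $w$ solves \eqref{lin} with $\xi_w\in C([0,t];\e)$, then
\[\|w\|_{L^4(0,t;L^{12})}\leq C_T\big(\|\xi_w(0)\|_\e+\|G\|_{L^1(0,t;L^2)}\big).\]
\end{lemma}

\subsection{Quasi-stable systems}

Let $S(t)$ be a semigroup of continuous maps on a Banach space $X$. A \emph{global attractor} is a compact set $\A$ such that $S(t)\A=\A$ for all $t\geq0$ and $\sup_{x\in B}\operatorname{dist}_X(S(t)x,\A)\to0$ as $t\to\infty$ for every bounded set $B$. It exists if there is a bounded absorbing set and $S(t)$ is asymptotically compact, that is, $\{S(t_k)x_k\}$ is precompact whenever $\{x_k\}$ is bounded and $t_k\to\infty$; see \cite[Chapter I]{Temam}. Its fractal dimension is $\dim_f^X\A=\limsup_{\varepsilon\to0}\ln N_\varepsilon/\ln(1/\varepsilon)$, where $N_\varepsilon$ is the least number of closed $\varepsilon$-balls covering $\A$. A seminorm is \emph{compact} if every bounded sequence has a subsequence which is Cauchy for it.

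\begin{Def}[{\cite[Definition 3.4.1]{Chueshov}}]\label{defquasi}
We call $(X,S(t))$ quasi-stable on $B\subset X$, with data $(t_*,q,Z,K,n_Z)$, if
\[\|S(t_*)x-S(t_*)y\|_X\leq q\|x-y\|_X+n_Z(Kx-Ky),\qquad x,y\in B.\]
Here $t_*>0$, $0\leq q<1$, $n_Z$ is a compact seminorm on a Banach space $Z$, and $K:B\to Z$ is Lipschitz with some constant $L_K$.
\end{Def}

Let $m_Z(R)$ be the largest number of points $z_i$ with $\|z_i\|_Z\leq R$ and $n_Z(z_i-z_j)>1$ for $i\neq j$. It is finite because $n_Z$ is compact. The next statement is standard, see \cite[Section 3.4]{Chueshov}, and we recall the covering argument behind it.

\begin{prop}\label{abstract}
If $(X,S(t))$ is quasi-stable on a bounded, positively invariant absorbing set, then it has a global attractor $\A$. For any data with which it is quasi-stable on $\A$,
\begin{equation}\label{dim}
\dim_f^X\A\leq\left[\ln\frac{2}{1+q}\right]^{-1}\ln m_Z\left(\frac{4L_K}{1-q}\right).
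\end{equation}
\end{prop}
\begin{proof}
Let the system be quasi-stable on a bounded positively invariant set $B$, and put $\theta=(1+q)/2$, $m=m_Z(4L_K/(1-q))$. In a set $D\subset B$ of diameter at most $r$, take a maximal family of points with $n_Z(Kx_i-Kx_j)>(1-q)r/4$ for $i\neq j$. By translation and scaling in $Z$, it has at most $m$ members. The sets $\{x\in D:n_Z(Kx-Kx_i)\leq(1-q)r/4\}$ cover $D$, and their images under $S(t_*)$ have diameter at most $\theta r$. By induction, $S(nt_*)B$ is covered by $m^n$ sets of diameter at most $\theta^n\operatorname{diam}B$. For absorbing $B$ this implies asymptotic compactness, and for $B=\A$ it implies \eqref{dim}.
\end{proof}

\subsection{An estimate for the non-linearity}

\begin{lemma}\label{nonlin}
Let $v,w\in\hh$ and $\|\Delta v\|\leq R$. Then $G=f(v)-f(v+w)$ belongs to $H^1_0$, and
\begin{align}
\label{G0}\|G\|&\leq C_R\big(\|\nabla w\|+\|w\|_{L^{12}}^4\|\nabla w\|\big),\\
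\label{G1}\|\nabla G\|&\leq C_R\big(\|\nabla w\|+\|w\|_{L^{12}}^4\|\Delta w\|\big),
\end{align}
where $C_R$ does not depend on $w$.
\end{lemma}
\begin{proof}
By the chain rule, $G\in H^1_0$ and $-\nabla G=f'(v+w)\nabla w+(f'(v+w)-f'(v))\nabla v$. Since $\|v\|_{L^\infty}\leq CR$, condition \eqref{growth} gives
\[|G|\leq C_R(1+|w|^4)|w|,\qquad|\nabla G|\leq C_R(1+|w|^4)p,\qquad p:=|\nabla w|+|w||\nabla v|.\]
Now apply H\"older's inequality $\||w|^4z\|\leq\|w\|_{L^{12}}^4\|z\|_{L^6}$ with $z=w$ and $z=p$, and note that
\[\|p\|\leq\|\nabla w\|+\|w\|_{L^6}\|\nabla v\|_{L^3}\leq C_R\|\nabla w\|,\qquad
\|p\|_{L^6}\leq\|\nabla w\|_{L^6}+\|w\|_{L^\infty}\|\nabla v\|_{L^6}\leq C_R\|\Delta w\|.\qedhere\]
\end{proof}

\section{Well-posedness}

\begin{Def}
A distributional solution $u$ of \eqref{eq} on $[0,T]$ is called a Shatah--Struwe solution if $\xi_u\in L^\infty(0,T;\e)$ and $u\in L^4(0,T;L^{12})$. It is called a strong solution if $\xi_u\in L^\infty(0,T;\e_1)$.
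\end{Def}

Every strong solution is a Shatah--Struwe solution. The only result on the non-linear equation that we quote is the following global existence theorem, which goes back to \cite{BLP}. Its hypotheses in \cite{KSZ} are \eqref{sign}, $|f'(s)|\leq C(1+|s|^4)$ and $f(s)s\geq-C$; the last two follow from \eqref{growth} and \eqref{sign}.

\begin{lemma}[{\cite[Corollary 3.4 and Theorem 3.8]{KSZ}}]\label{global}
For every $\xi_0\in\e$ and $T>0$, problem \eqref{eq} has exactly one Shatah--Struwe solution on $[0,T]$.
\end{lemma}

This statement contains no uniformity in $\xi_0$ or in $T$.

\begin{thm}\label{well}
For every $\xi_0\in\e_1$, problem \eqref{eq} has a unique global strong solution, and $\xi_u\in C([0,\infty);\e_1)$. For every $r>0$ there is a constant $E_r$ such that
\begin{equation}\label{energy}
\sup_{t\geq0}\|\xi_u(t)\|_\e^2+\int_0^\infty\|u_t\|^2dt\leq E_r,\qquad\xi_0\in B_r.
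\end{equation}
\end{thm}
\begin{proof}
Put $\xi_*=((-\Delta)^{-1}g,0)\in\e_1$ and write \eqref{eq} as
\[\xi_u(t)=\xi_*+U(t)(\xi_0-\xi_*)-\int_0^tU(t-s)\big(0,f(u(s))\big)ds.\]
By \eqref{G1}, the map $f:\hh\to H^1_0$ is Lipschitz on bounded sets. The contraction principle therefore gives a maximal solution $\xi_u\in C([0,T_{\max});\e_1)$, which is unbounded in $\e_1$ if $T_{\max}<\infty$. In that case, however, $u$ agrees with the solution of Lemma \ref{global} on $[0,T_{\max})$, so $u\in L^4(0,T_{\max};L^{12})$. Estimate \eqref{G1} with $v=0$ gives
\[\|\xi_u(t)\|_{\e_1}\leq C_{\xi_0}+C\int_0^t(1+\|u\|_{L^{12}}^4)\|\xi_u\|_{\e_1}ds,\]
and $\xi_u$ is bounded in $\e_1$ by Gronwall's inequality. Hence $T_{\max}=\infty$. Uniqueness is part of Lemma \ref{global}. Finally, $u_{tt}\in C([0,\infty);L^2)$ by the equation, so we may multiply \eqref{eq} by $u_t$ to get
\[\frac{d}{dt}\Big(\frac12\|\xi_u\|_\e^2+\int_\Omega F(u)dx-(g,u)\Big)+\gamma\|u_t\|^2=0.\]
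Since $F\geq-C$, this implies \eqref{energy}.
\end{proof}

Thus $S(t)\xi_0:=\xi_u(t)$ defines a semigroup on $\e_1$. We come to the key estimate, in which a bound is imposed on only one of the two solutions.

\begin{prop}\label{key}
For all $R,T>0$ there exist $\delta,L>0$ with the following property. If $u,v$ are strong solutions such that $\|\Delta v(t)\|\leq R$ on $[0,T]$, and $w=u-v$ satisfies $\|\xi_w(0)\|_\e\leq\delta$, then
\begin{equation}\label{compare}
\|\xi_w(t)\|_{\e_1}\leq2Me^{-\beta t}\|\xi_w(0)\|_{\e_1}+L\|\xi_w(0)\|_\e,\qquad t\in[0,T].
\end{equation}
\end{prop}
\begin{proof}
The function $w$ solves \eqref{lin} with $G=f(v)-f(v+w)$. Set $d=\|\xi_w(0)\|_\e$ and $h(t)=MC_R\|w(t)\|_{L^{12}}^4$, with $C_R$ from Lemma \ref{nonlin}. The constants $C_1,C_2,C_3$ below depend on $R$ and $T$, but not on $u$ or $v$.

\textbf{Step 1.} \emph{Estimate in $\e$.} Let $\tau$ be the largest time in $[0,T]$ with $\int_0^\tau h\,ds\leq\ln2$. By \eqref{D0} and \eqref{G0},
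\[\|\xi_w(t)\|_\e\leq Md+\int_0^t(MC_R+h)\|\xi_w\|_\e\,ds,\]
so Gronwall's inequality gives
\begin{equation}\label{low}
\|\xi_w(t)\|_\e\leq2Me^{MC_RT}d=:C_1d,\qquad t\in[0,\tau].
\end{equation}
Using \eqref{G0} again, we find $\|G\|_{L^1(0,\tau;L^2)}\leq C_2d$, and Lemma \ref{strichartz} yields $\int_0^\tau h\,ds\leq C_3d^4$. Choose $\delta$ so that $C_3\delta^4<\ln2$. Then $\int_0^\tau h\,ds<\ln2$, and the maximality of $\tau$ forces $\tau=T$.

\textbf{Step 2.} \emph{Estimate in $\e_1$.} By \eqref{D1}, \eqref{G1} and \eqref{low}, the function $Y(t)=e^{\beta t}\|\xi_w(t)\|_{\e_1}$ satisfies
\[Y(t)\leq MY(0)+MC_RC_1Te^{\beta T}d+\int_0^thY\,ds,\qquad t\in[0,T].\]
Since $\exp\big(\int_0^Th\,ds\big)\leq2$, Gronwall's inequality gives \eqref{compare} with $L=2MC_RC_1Te^{\beta T}$.
\end{proof}

\begin{cor}\label{finite}
Each map $S(t)$ is continuous on $\e_1$. Moreover, for all $r\geq0$ and $T>0$,
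\[Q_T(r):=\sup\{\|S(t)\xi\|_{\e_1}:\xi\in B_r,\ 0\leq t\leq T\}<\infty.\]
\end{cor}
\begin{proof}
For $\eta\in\e_1$, let $\delta_\eta,L_\eta$ be the constants of Proposition \ref{key} for $T$ and $R_\eta=1+\max_{[0,T]}\|S(t)\eta\|_{\e_1}$. Continuity at $\eta$ follows from \eqref{compare}. If $\xi,\eta\in B_r$ and $\|\xi-\eta\|_\e<\delta_\eta$, the same estimate gives $\|S(t)\xi\|_{\e_1}\leq R_\eta+4Mr+L_\eta\delta_\eta$ on $[0,T]$. As $B_r$ is compact in $\e$, finitely many of these neighbourhoods cover it.
\end{proof}

\section{Dissipation}

In this section, Proposition \ref{key} is applied with an equilibrium in the role of $v$. Let $\N$ be the set of all $\phi\in H^1_0$ which solve $-\Delta\phi+f(\phi)=g$ in the sense of distributions. We need two elementary facts about this set.

\begin{lemma}\label{equil}
There is $R_0>0$ such that $\phi\in H^2$ and $\|\Delta\phi\|\leq R_0$ for all $\phi\in\N$.
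\end{lemma}
\begin{proof}
Since $f(\phi)\in L^{6/5}$, every element of $H^1_0$ is an admissible test function. Testing with $\phi$ and using $f(s)s\geq-C$, we see that $\N$ is bounded in $H^1_0$. Write the equation as $-\Delta\phi+f_0(\phi)=g+\kappa\phi$, where $f_0(s)=f(s)+\kappa s$ is non-decreasing and $f_0(0)=0$. Test it with $f_0(\phi_k)$, where $\phi_k=\max\{-k,\min\{\phi,k\}\}$. The gradient term is non-negative and $f_0(\phi)f_0(\phi_k)\geq f_0(\phi_k)^2$, so $\|f_0(\phi_k)\|\leq\|g+\kappa\phi\|$. By Fatou's lemma, $f_0(\phi)$ obeys the same bound. Hence $\|\Delta\phi\|\leq2\|g+\kappa\phi\|$, and $\phi\in H^2$ by elliptic regularity.
\end{proof}

\begin{lemma}\label{near}
For all $E,\delta>0$ there is $\varepsilon>0$ with the following property. If a strong solution satisfies $\|\xi_u\|_\e^2\leq E$ on a closed interval $I$ of length one, and $\int_I\|u_t\|^2dt\leq\varepsilon$, then
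\begin{equation}\label{close}
\|\xi_u(s)-(\phi,0)\|_\e\leq\delta\quad\text{for some }s\in I\text{ and }\phi\in\N.
\end{equation}
\end{lemma}
\begin{proof}
We may take $I=[0,1]$. Suppose that there are solutions $u^k$ which obey the bound $E$ and violate \eqref{close}, while $\int_0^1\|u^k_t\|^2dt\to0$. Along a subsequence, $u^k(0)$ converges in $L^2$ to some $\phi\in H^1_0$. Then $w^k=u^k-\phi\to0$ in $C(I;L^2)$, and also in $C(I;L^5)$ by interpolation with the $L^6$ bound. Thus $f(u^k)\to f(\phi)$ in $C(I;L^1)$. Passing to the limit in \eqref{eq} in the sense of distributions, we get $\phi\in\N$. Now multiply
\[w^k_{tt}+\gamma w^k_t-\Delta w^k+f(u^k)-f(\phi)=0\]
by $w^k$ and use \eqref{mono}:
\[\int_0^1\|\nabla w^k\|^2dt\leq\int_0^1\big(\|u^k_t\|^2+\kappa\|w^k\|^2\big)dt-\Big[(u^k_t,w^k)+\frac\gamma2\|w^k\|^2\Big]_{t=0}^{t=1}\longrightarrow0.\]
Therefore $\int_0^1\|\xi_{u^k}-(\phi,0)\|_\e^2dt\to0$, and \eqref{close} holds for large $k$, a contradiction.
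\end{proof}

\begin{thm}\label{dissipation}
The system $(\e_1,S(t))$ has a bounded, positively invariant absorbing set.
\end{thm}
\begin{proof}
Fix $T\geq2$ with $2Me^{-\beta(T-1)}\leq\frac14$. Let $\delta,L$ be given by Proposition \ref{key} for $R_0$ and $T+1$, and put
\[\rho=3R_0+2L\delta,\qquad Q=Q_{T+1}.\]
These objects do not depend on the initial data. The function $Q$ is non-decreasing and $Q(r)\geq r$. We denote its $j$-th iterate by $Q^j$.

\textbf{Step 1.} \emph{A recursion.} Let $r\geq\rho$ and $\xi_u(0)\in B_r$. For $n\geq0$, set
\[I_n=[nT,nT+1],\qquad y_n=\max_{t\in I_n}\|\xi_u(t)\|_{\e_1}.\]
By the definition of $Q$,
\begin{equation}\label{always}
y_0\leq Q(r),\qquad y_{n+1}\leq Q(y_n)\quad\text{for all }n.
\end{equation}
Call $n$ \emph{good} if \eqref{close} holds with $I=I_n$, and \emph{bad} otherwise. If $n$ is good, we apply Proposition \ref{key} from time $s$, with the stationary solution $v=\phi$. For $t\in I_{n+1}$ we have $T-1\leq t-s\leq T+1$, so
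\begin{equation}\label{good}
y_{n+1}\leq R_0+\tfrac14(y_n+R_0)+L\delta\leq\tfrac14y_n+\tfrac12\rho\leq\max\{\tfrac12y_n,\rho\}\quad\text{for good }n.
\end{equation}

\textbf{Step 2.} \emph{The orbit of $B_r$ is bounded.} Let $\varepsilon$ be given by Lemma \ref{near} for $E_r$ and $\delta$. If $n$ is bad, then $\int_{I_n}\|u_t\|^2dt>\varepsilon$. The intervals $I_n$ are disjoint, so by \eqref{energy} at most $N=\lfloor E_r/\varepsilon\rfloor$ indices are bad. This number depends only on $r$. By \eqref{always}, \eqref{good} and induction, $y_n\leq Q^{j+1}(r)$, where $j$ is the number of bad indices smaller than $n$. Consequently,
\begin{equation}\label{orbit}
\sup_{n\geq0}y_n\leq Q^{N+1}(r),\qquad\sup_{t\geq0}\|\xi_u(t)\|_{\e_1}\leq Q^{N+2}(r).
\end{equation}
In particular, the positively invariant set $\mathbb{B}=\bigcup_{t\geq0}S(t)B_\rho$ is bounded in $\e_1$.

\textbf{Step 3.} \emph{The set $\mathbb{B}$ absorbs $B_r$.} Choose an integer $l=l(r)\geq1$ with $2^{-l}Q^{N+1}(r)\leq\rho$. Among the first $(N+1)l$ indices, some $l$ consecutive ones are good. By \eqref{good} and \eqref{orbit}, we have $y_n\leq\rho$ for some $n\leq(N+1)l$. Hence $S(t)B_r\subset\mathbb{B}$ for all $t\geq(N+1)lT$.
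\end{proof}

\section{Quasi-stability}

On a bounded positively invariant set, the smallness condition in Proposition \ref{key} can be dropped.

\begin{thm}\label{quasi}
Let $B\subset\e_1$ be bounded and positively invariant, and let $2Me^{-\beta t_*}\leq q<1$. Then there is $L_B>0$ such that $(\e_1,S(t))$ is quasi-stable on $B$ with the data $t_*$, $q$, $Z=\e_1$, $K=\mathrm{Id}$ and $n_Z=L_B\|\cdot\|_\e$.
\end{thm}
\begin{proof}
Let $B\subset B_R$, take $\delta,L$ from Proposition \ref{key} for $R$ and $t_*$, and put $L_B=\max\{L,2R/\delta\}$. For $\xi,\eta\in B$ and $t\in[0,t_*]$, we have
\begin{equation}\label{qs}
\|S(t)\xi-S(t)\eta\|_{\e_1}\leq2Me^{-\beta t}\|\xi-\eta\|_{\e_1}+L_B\|\xi-\eta\|_\e.
\end{equation}
Indeed, if $\|\xi-\eta\|_\e\leq\delta$, this follows from \eqref{compare}. Otherwise the last term is at least $2R$, which bounds the left-hand side. The seminorm $n_Z$ is compact by Rellich's theorem.
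\end{proof}

\section{Global attractor}

We can now state and prove the theorem of Yan, Tang and Zhong \cite[Theorem 6.3]{YTZ}.

\begin{thm}\label{main}
Let $g\in L^2$ and let $f\in C^2(\mathbb{R})$ satisfy $f(0)=0$ and \eqref{growth}--\eqref{sign}. Then the strong solution semigroup $(\e_1,S(t))$ of problem \eqref{eq} has a global attractor $\A_1$, on which it is quasi-stable. The fractal dimension of $\A_1$ in $\e_1$ is finite, and it satisfies \eqref{dim} for every choice of quasi-stability data on $\A_1$.
\end{thm}
\begin{proof}
The maps $S(t)$ are continuous by Corollary \ref{finite}. Theorem \ref{dissipation} provides a bounded, positively invariant absorbing set, and the system is quasi-stable on it by Theorem \ref{quasi}. Hence $\A_1$ exists by Proposition \ref{abstract}. Since $\A_1$ is bounded and invariant, Theorem \ref{quasi} applies to it as well, and Proposition \ref{abstract} gives the finite bound \eqref{dim}.
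\end{proof}

\begin{remark}
In \cite{YTZ}, estimate \eqref{dim} is obtained with $Z=L^2(0,t_*;\hh)\cap H^1(0,t_*;H^1_0)$, $K\xi_u(0)=u|_{[0,t_*]}$, and $n_Z$ a multiple of the norm of $C([0,t_*];H^1_0)$. This choice is covered too. The map $K$ is Lipschitz by \eqref{qs}. The seminorm is compact, since bounded sets of $Z$ are equicontinuous with values in $H^1_0$ and, by the Aubin--Lions lemma, precompact in $L^2(0,t_*;H^1_0)$. Finally, the difference $w$ of two solutions on $\A_1$ satisfies $\|w\|_{L^{12}}^4\leq\|w\|_{L^\infty}^2\|w\|_{L^6}^2\leq C\|\nabla w\|$, so \eqref{D1} and \eqref{G1} give
\[\|\xi_w(t_*)\|_{\e_1}\leq Me^{-\beta t_*}\|\xi_w(0)\|_{\e_1}+C\max_{[0,t_*]}\|\nabla w\|.\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} A.V. Babin, M.I. Vishik, Attractors of Evolution Equations, North-Holland, Amsterdam, 1992.

\bibitem{BSS} M.D. Blair, H.F. Smith, C.D. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009) 1817--1829.

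\bibitem{BLP} N. Burq, G. Lebeau, F. Planchon, Global existence for energy critical waves in 3-D domains, J. Amer. Math. Soc. 21 (2008) 831--845.

\bibitem{BRS} N. Burq, G. Raugel, W. Schlag, Long time dynamics for damped Klein--Gordon equations, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017) 1447--1498; arXiv:1505.05981.

\bibitem{Chueshov} I. Chueshov, Dynamics of Quasi-Stable Dissipative Systems, Springer, Cham, 2015.

\bibitem{CL} I. Chueshov, I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, Mem. Amer. Math. Soc. 195 (2008), no. 912.

\bibitem{KSZ} V. Kalantarov, A. Savostianov, S. Zelik, Attractors for damped quintic wave equations in bounded domains, Ann. Henri Poincar\'e 17 (2016) 2555--2584. Statements are numbered as in arXiv:1309.6272.

\bibitem{Meng} F. Meng, Strong global attractors for 3D wave equations with weakly damping, Abstr. Appl. Anal. 2012 (2012), Article 469382.

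\bibitem{SZ} A. Savostianov, S. Zelik, Uniform attractors for measure-driven quintic wave equation with periodic boundary conditions, arXiv:1810.03149.

\bibitem{Tao} T. Tao, Nonlinear Dispersive Equations: Local and Global Analysis, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., Providence, 2006.

\bibitem{Temam} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, New York, 1997.

\bibitem{YTZ} S. Yan, Z. Tang, C. Zhong, Strong attractors for weakly damped quintic wave equation in bounded domains, arXiv:2206.03158.

\bibitem{Zelik} S. Zelik, Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities, Discrete Contin. Dyn. Syst. 11 (2004) 351--392.

\bibitem{ZLZM} F. Zhou, H. Li, K. Zhu, X. Mei, Dynamics of the quintic wave equation with nonlocal weak damping, arXiv:2409.10035.

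\end{thebibliography}

\end{document}
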